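\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[top=20mm,bottom=20mm,left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\IT}{\widehat{IT}}
\newcommand{\one}{\mathbf{1}}

\title{A sharp threshold for size imbalance in stepped-wedge cluster randomized trials when treatment effects vary by calendar time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepped-wedge cluster randomized trials (SW-CRTs) are usually analyzed with a single, immediate treatment effect. If the true effect varies by calendar time, this estimator is known to target a convex average of the period-specific effects, provided the design is balanced, all cluster-periods have the same size, and the working correlation is exchangeable. We determine how much imbalance this property can withstand. Divide each cluster-period size by the size predicted from its cluster and period totals. If these ratios vary by a factor of at most 2 within every cluster and every period, then the average is convex in every complete design and for all values of the variance components. Cluster totals and period totals are unrestricted. The constant 2 is optimal in every standard SW-CRT with at least five periods. For arbitrary sizes, we find the exact worst case: every weight lies in $[-1,1]$, and the negative weights in a $J$ period trial can total arbitrarily close to $-\lfloor (J-3)/2\rfloor$. Averaging over the randomization does not always restore convexity. We also prove convexity for all balanced staircase designs, and show that with an exponential decay working correlation, any difference between cluster sizes can destroy it.
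\end{abstract}

{\raggedright\textbf{Keywords:} stepped-wedge cluster randomized trial, calendar time, unequal cluster-period sizes, negative weights, staircase design, model misspecification\par}

\section{Introduction}

A stepped-wedge cluster randomized trial (SW-CRT) moves clusters from control to treatment at randomly assigned times. Its usual analysis is the mixed effects model of Hussey and Hughes \cite{HH}, which has period effects, a random cluster intercept, and one immediate treatment (IT) effect. The real effect may change with \textit{exposure time}, the time since a cluster crossed over, or with \textit{calendar time}. In either case the IT estimator targets a weighted sum of time-specific effects. Kenny et al.\ \cite{Kenny} showed that the weights on exposure time-specific effects can be negative, so a treatment that always helps can appear to harm.

Lee, Turner and Kenny \cite{LTK} showed that calendar time behaves better. Their main theorem concerns a standard SW-CRT with $J$ periods, $Q=J-1$ equally large sequences, a common cluster-period size, and an exchangeable working correlation. It states that the weight on the effect in period $j$ is
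\begin{equation}\label{eq:LTK}
\frac{6(j-1)(Q+1-j)}{Q(Q+1)(Q-1)}\ \geq\ 0 .
\end{equation}
The proof uses an explicit formula for the estimator that is specific to this balanced setting. Real trials rarely have equal cluster-period sizes, so it is natural to ask whether the nonnegative sign survives without them. Lee, Turner and Kenny also leave open the cases of staircase designs \cite{Grantham} and exponential decay correlation structures \cite{Kasza}.

The closest later result is that of Lee and Li \cite{LeeLi}. They identify an overlap-weighted average of period-specific effects as the target of the IT estimator with fixed cluster effects, as the number of independently sampled clusters grows. Halkiewicz and Alexeev \cite{HA} derive further exact weights, for exposure time and equal sizes. In econometrics, de Chaisemartin and D'Haultf{\oe}uille \cite{dCDH} express the weights of a two-way fixed effects regression on individual cells through residuals, and show that these can be negative. We use the same representation. Our question concerns the total weight of a period, in a trial with a given finite set of clusters and sizes.

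In this article, we show that these period weights stay positive up to a sharp threshold of size imbalance, and we determine how negative they can become without any restriction. Section~\ref{sect:estimands} defines the estimands and Section~\ref{sect:models} the analytic models. Section~\ref{sect:results} gives the threshold (Theorem~\ref{thm:main}), the worst case (Theorem~\ref{thm:worst}), and the results for staircase designs and exponential decay (Theorems~\ref{thm:stair} and~\ref{thm:decay}). A numerical example (Section~\ref{sect:example}) and a discussion (Section~\ref{sect:discussion}) follow. Proofs are in the appendices.

\section{Calendar time-varying treatment effect estimands}\label{sect:estimands}

Cluster $i\in\{1,\dots,I\}$ contributes $K_{ij}$ individuals in period $j\in\{1,\dots,J\}$. Their mean outcome is $\bar Y_{ij}$ and their treatment indicator is $X_{ij}\in\{0,1\}$. Every cluster and every period contains an observed cell. A design is \textit{complete} if all $K_{ij}>0$. An \textit{overlap period} is one in which both conditions are observed. We write $m$ for the number of overlap periods and assume $m\geq1$.

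A \textit{standard SW-CRT} is a complete design with $Q=J-1$ sequences, each containing the same number of clusters, in which sequence $q$ is treated exactly when $j>q$. Its overlap periods are $2,\dots,J-1$. We do not include equal sizes in this definition. Unless stated otherwise, the treatment pattern $X$ is arbitrary, so unequal allocation, wait-listed clusters and crossover designs are allowed.

As in \cite{LTK}, the true treatment effect depends only on calendar time:
\begin{equation}\label{eq:true}
E[\bar Y_{ij}\mid X,K]=\phi_j+X_{ij}\xi_j .
\end{equation}
No assumption is made on the true covariance. The estimators below satisfy
\[
E[\IT\mid X,K]=\sum_{j}w_j\xi_j,\qquad \sum_j w_j=1,
\]
with $w_j=0$ outside the overlap periods. If all $w_j\geq0$, the expectation lies between the smallest and largest $\xi_j$. If some $w_j<0$, it can be negative although all $\xi_j$ are positive.

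\section{Analytic models}\label{sect:models}

The IT model has fixed effects $X_{ij}\theta+\phi_j$, and $\IT$ is the generalized least squares (GLS) estimator of $\theta$. We treat the working variance components as given. Until Section~\ref{sect:decay}, the working covariance of the observed means in cluster $i$ is
\begin{equation}\label{eq:R}
R_i=\tau_i^2\one\one'+\mathrm{diag}(1/h_{ij}),\qquad h_{ij}>0,\quad 0\leq\tau_i^2<\infty .
\end{equation}
We call $h_{ij}$ the \textit{effective size} of the cell, and put $h_{ij}=0$ for unobserved cells. Equation~\ref{eq:R} includes:
\begin{itemize}
\item the exchangeable model, with $\tau_i^2=\tau_\alpha^2$ and $h_{ij}=K_{ij}/\sigma_e^2$, and independence, where $\tau_\alpha^2=0$;
\item the nested exchangeable model \cite{Hooper}, with $h_{ij}=(\tau_\omega^2+\sigma_e^2/K_{ij})^{-1}$;
\item the block exchangeable model for closed cohorts of size $K_i$ \cite{Hooper}, where an individual-level variance divided by $K_i$ is added to $\tau_i^2$.
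\end{itemize}
Put $c_i=1/\tau_i^2\in(0,\infty]$. Fixed cluster effects correspond to $c_i=0$ for all $i$. When we consider them, we assume that $\theta$ is identifiable.

The weights are found by fitting cluster and period effects to the treatment indicator itself. Let $(a,b)$ minimize
\begin{equation}\label{eq:F}
F(a,b)=\sum_{i,j}h_{ij}(X_{ij}-a_i-b_j)^2+\sum_i c_ia_i^2 ,
\end{equation}
where $c_i=\infty$ means that $a_i=0$. Write $r_{ij}=X_{ij}-a_i-b_j$, and let $D$ be the minimum value. The normal equations are
\begin{equation}\label{eq:normal}
\sum_i h_{ij}r_{ij}=0\quad\text{for all }j,\qquad \sum_j h_{ij}r_{ij}=c_ia_i\quad\text{if }c_i<\infty .
\end{equation}
The next lemma is the Frisch--Waugh--Lovell theorem in this setting.

\begin{lemma}\label{lem:weights}
We have $D>0$, $\IT=\sum_{i,j}h_{ij}r_{ij}\bar Y_{ij}/D$, and
\begin{equation}\label{eq:N}
w_j=N_j/D,\qquad N_j=\sum_i h_{ij}X_{ij}r_{ij},\qquad D=\sum_jN_j .
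\end{equation}
In an overlap period, let $h_j^1,h_j^0$ be the total effective sizes of the treated and control cells, and let $\bar a_j^1,\bar a_j^0$ be the corresponding $h_{ij}$-weighted means of $a_i$. Then
\begin{equation}\label{eq:overlap}
N_j=\frac{h_j^1h_j^0}{h_j^1+h_j^0}\,\bigl(1-\bar a_j^1+\bar a_j^0\bigr).
\end{equation}
\end{lemma}

\noindent A proof is given in Appendix~\ref{app:weights}. In the setting of \cite{LTK}, $a_i$ is linear in the sequence number, so the last factor in equation~\ref{eq:overlap} does not depend on $j$. This recovers equation~\ref{eq:LTK}. With unequal sizes that factor varies, and its sign is the issue.

\section{Behavior of the IT estimator with calendar time-varying treatment effects}\label{sect:results}

\subsection{Behavior of the IT estimator with moderately unequal sizes}

In a complete design, define the \textit{relative sizes} and the \textit{imbalance} by
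\[
e_{ij}=\frac{h_{ij}h_{++}}{h_{i+}h_{+j}},\qquad
\kappa=\max_{i,l,j,k}\left\{\frac{e_{ij}}{e_{ik}},\ \frac{e_{ij}}{e_{lj}}\right\},
\]
where $+$ denotes summation over an index. Thus $e_{ij}$ is the ratio of observed to expected counts in the table of effective sizes. In the exchangeable model it can be computed from the $K_{ij}$ alone.

\begin{theorem}\label{thm:main}
Assume the calendar time-varying treatment effects of equation~\ref{eq:true}.
\begin{enumerate}
\item[(a)] In any complete design with $\kappa\leq2$, and for any $\tau_1^2,\dots,\tau_I^2$, the IT estimator has $w_j>0$ in every overlap period. With fixed cluster effects, $w_j\geq0$.
\item[(b)] The constant $2$ is optimal. Fix any standard SW-CRT with $J\geq5$, an exchangeable model with $\tau_\alpha^2>0$, and any $\kappa_0>2$. There are positive integer sizes $K_{ij}$ with $\kappa\leq\kappa_0$ and $w_3<0$.
\end{enumerate}
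\end{theorem}

\noindent The proof is in Appendix~\ref{app:main}. It reduces the mixed model to two-way fixed effects models in which some clusters have been pooled, and then establishes a sign property of the residual matrix of a weighted two-way layout.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main}(a) holds in a complete design under any one of the following conditions.
\begin{enumerate}
\item[(i)] $h_{ij}=u_iv_j$ for some positive $u_i,v_j$. This includes arbitrary cluster sizes $K_{ij}=K_i$ in all the models listed in Section~\ref{sect:models}.
\item[(ii)] $|e_{ij}-1|\leq1/3$ for all $i,j$. The constant $1/3$ is also optimal.
\item[(iii)] The model is exchangeable or nested exchangeable, and $\max_jK_{ij}\leq\sqrt2\,\min_jK_{ij}$ in each cluster.
\end{enumerate}
\end{corollary}

Notably, none of these conditions limits how much larger one cluster may be than another. Negative weights require clusters to differ in how their observations are spread over time.

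\subsection{Behavior of the IT estimator with arbitrary sizes}

Without a bound on $\kappa$, the weights still obey a universal constraint.

\begin{theorem}\label{thm:worst}
Assume the calendar time-varying treatment effects of equation~\ref{eq:true}.
\begin{enumerate}
\item[(a)] In any design, complete or not, and for any sizes and variance components (including fixed cluster effects),
\[
|w_j|\leq1\ \text{ for all }j,\qquad \sum_j\max(-w_j,0)\leq\left\lfloor\frac{m-1}{2}\right\rfloor .
\]
In particular, a standard SW-CRT with $J\leq4$ never has a negative weight.
\item[(b)] Fix a standard SW-CRT with at least $\lfloor(J-1)/2\rfloor$ clusters per sequence, and an exchangeable model with $\tau_\alpha^2>0$. As the $K_{ij}$ range over the positive integers, the closed convex hull of the vectors $(w_2,\dots,w_{J-1})$ is exactly
\[
\mathcal P=\Bigl\{w\in[-1,1]^{J-2}:\ \textstyle\sum_jw_j=1\Bigr\}.
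\]
\item[(c)] Fix the standard SW-CRT with $J=6$ and $I=10$, and an exchangeable model with $\tau_\alpha^2>0$. There are sizes $K_{ij}$, fixed before randomization, such that the mean of $w_3$ over all allocations of clusters to sequences is negative.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:worst}. Part (b) shows that the bounds in (a) are sharp, and gives the exact worst-case expectation for every effect curve. For example, over all sizes and all curves with $0\leq\xi_j\leq1$, the infimum of $E[\IT\mid X,K]$ is $-\lfloor(J-3)/2\rfloor$. Part (c) shows that some condition on the sizes is needed even if one does not condition on the allocation.

\subsection{Behavior of the IT estimator in staircase designs}

In a staircase design \cite{Grantham}, sequence $q\in\{1,\dots,Q\}$, with $Q\geq2$, is observed only in periods $q,\dots,q+T_0+T_1-1$. The first $T_0\geq1$ of these are control periods and the last $T_1\geq1$ are treated periods. Theorem~\ref{thm:main} does not apply, because cells are missing.

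\begin{theorem}\label{thm:stair}
Assume equation~\ref{eq:true} and a staircase design.
\begin{enumerate}
\item[(a)] Suppose that the sequences have equal numbers of clusters, the observed cells have a common effective size, and $\tau_i^2$ is the same for all clusters. Then $w_j>0$ in every overlap period, for all $Q$, $T_0$ and $T_1$.
\item[(b)] If $T_0=T_1=1$, then $w_j\geq0$ for any allocation, sizes and variance components.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:stair}.

\subsection{Behavior of the IT estimator with an exponential decay correlation structure}\label{sect:decay}

Finally, we replace equation~\ref{eq:R} by the exponential decay model \cite{Kasza}:
\begin{equation}\label{eq:decay}
R_i=\Sigma+\mathrm{diag}(\sigma_e^2/K_{ij}),\qquad \Sigma_{jk}=\tau^2\rho^{|j-k|},\qquad \tau^2>0,\quad 0\leq\rho<1 .
\end{equation}

\begin{theorem}\label{thm:decay}
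Assume equation~\ref{eq:true} and the working covariance in equation~\ref{eq:decay}.
\begin{enumerate}
\item[(a)] In any complete design with $K_{ij}=K_j$, we have $w_j>0$ in every overlap period.
\item[(b)] For any integers $K>K'\geq1$, there are a complete stepped-wedge design with three clusters and values of $\tau^2,\rho$ such that some $w_j<0$ when the clusters have sizes $K',K,K$ in every period.
\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix~\ref{app:decay}. Part (a) is an elementary diagonal dominance argument, included for contrast. Part (b) shows that Theorem~\ref{thm:main} has no analogue for this model, since the table of sizes in the counterexample has all relative sizes equal to 1.

\section{Numerical example}\label{sect:example}

Table~\ref{tab:example} shows three clusters over three periods, analyzed with fixed cluster effects. The relative sizes are $1/2$ and $3/2$, so $\kappa=3$. The estimator is $\sum_{i,j}\lambda_{ij}\bar Y_{ij}$. The coefficients can be checked by hand: their row and column sums vanish, $\sum\lambda_{ij}X_{ij}=1$, and $23\lambda_{ij}/K_{ij}-32X_{ij}$ is a row effect plus a column effect.

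\begin{table}[ht]
\centering
\caption{A design with $\kappa=3$ and a negative weight. Within each panel, columns are periods.}\label{tab:example}
\begin{tabular}{c|ccc|ccc|rrr}
\hline
Cluster & \multicolumn{3}{c|}{$X_{ij}$} & \multicolumn{3}{c|}{$K_{ij}$} & \multicolumn{3}{c}{$23\lambda_{ij}$}\\
\hline
1 & 1&1&1 & 6&6&4 & $18$&$-6$&$-12$\\
2 & 0&1&1 & 1&1&6 & $-23$&$5$&$18$\\
3 & 0&0&0 & 1&1&6 & $5$&$1$&$-6$\\
\hline
\end{tabular}
\end{table}

Summing over treated cells gives the period weights $(18,-1,6)/23$. A benefit confined to the middle period therefore produces a negative expected estimate. This is the case $x=1/2$ of the family in Appendix~\ref{app:sharp}, whose middle weight is $(1-3x)/(9+5x)$.

\section{Discussion}\label{sect:discussion}

The nonnegativity found by Lee, Turner and Kenny \cite{LTK} does not depend on a balanced allocation or on equal cluster sizes. With a random cluster intercept, it holds in every complete design with $\kappa\leq2$. For standard SW-CRTs the picture is as follows. With at most four periods, no condition on the sizes is needed. With five or more, $\kappa\leq2$ suffices and no larger constant does.

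The condition is sufficient rather than necessary for a given trial. When it fails, equation~\ref{eq:N} gives the actual weights from one regression of the treatment indicator on period and cluster effects.

\subsection{Limitations}

Positive weights do not make the IT estimator unbiased for the equally weighted calendar time average. Equation~\ref{eq:true} also excludes exposure time-varying effects and informative sizes.

Our expectations use given variance components. If these are estimated, $\IT$ still equals $\sum_jw_j\xi_j$ plus a linear combination of errors, with the weights evaluated at the estimates. The results then apply to the first term, but the second need not have mean zero in finite samples.

The counterexamples are constructed, and we do not claim that they are typical. Those in Theorems~\ref{thm:worst}(c) and~\ref{thm:decay}(b) have small negative weights, and the latter uses a long trial with unevenly spaced steps. We have not determined the most negative weight at a fixed $\kappa>2$, nor treated longer staircases with unequal sizes.

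\subsection{Conclusions}

When the treatment effect may vary by calendar time, investigators using an IT model should examine how each cluster's observations are distributed across periods. With a random intercept in a complete design, relative sizes within a factor of 2 guarantee that the estimator averages the period-specific effects.

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:weights} and a continuity property}\label{app:weights}

Suppose that all $c_i>0$. If $D=0$, then $a=0$ and $X_{ij}=b_j$ on all observed cells, which is impossible in an overlap period. Hence $D>0$.

Restrict all vectors to the periods observed in cluster $i$, and let $f_i=(h_{ij}r_{ij})_j$. By equation~\ref{eq:normal}, $R_if_i=r_i+a_i\one=X_i-b$. Thus $f_i=R_i^{-1}(X_i-b)$, and the first normal equation says that $b$ is the GLS fit of $X$ on the period indicators. The Frisch--Waugh--Lovell theorem gives
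\[
\IT=\sum_if_i'\bar Y_i\Big/\sum_if_i'X_i .
\]
With fixed cluster effects the same formula holds directly, and $D>0$ is the identifiability assumption. Substituting $X_{ij}=r_{ij}+a_i+b_j$ and using equation~\ref{eq:normal} shows that the denominator is $D$. Taking expectations gives equation~\ref{eq:N}, since the $\phi_j$ cancel. Finally, with $p=h_j^1/(h_j^1+h_j^0)$,
\[
b_j=p-p\bar a_j^1-(1-p)\bar a_j^0,\qquad N_j=h_j^1(1-\bar a_j^1-b_j),
\]
which gives equation~\ref{eq:overlap}. $\square$

\medskip
In the remaining appendices, equations~\ref{eq:F} and~\ref{eq:N} define $N_j$ and $D$ for any $h_{ij}\geq0$ and $c_i\in[0,\infty]$. The residuals on cells with $h_{ij}>0$ are unique, by strict convexity of $F$ in these residuals. Multiplying all $h_{ij}$ and $c_i$ by the same constant does not change $w$.

\begin{lemma}\label{lem:cont}
Suppose that $(h^{(n)},c^{(n)})\to(h,c)$, where the limits are finite and may be zero. If $D>0$ at the limit, then $w^{(n)}\to w$.
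\end{lemma}

\noindent\textit{Proof.} Add cells $(i,0)$ with $h_{i0}=c_i$ and $r_{i0}=-a_i$, so that $F=\sum h_{ij}r_{ij}^2$. Evaluating the $n$th objective at a minimizer of the limiting one gives $\limsup D^{(n)}\leq D$. Hence the residuals on cells with positive limiting size are bounded. They lie in a fixed affine subspace, so each limit point is feasible and has objective at most $D$. By uniqueness, these residuals converge to the limiting ones. On every other cell, $|h^{(n)}_{ij}r^{(n)}_{ij}|\leq(h^{(n)}_{ij}D^{(n)})^{1/2}\to0$. Therefore $N_j^{(n)}\to N_j$ for all $j$. $\square$

\section{Appendix: Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{app:main}

\subsection{A sign property of weighted two-way layouts}

For a positive array $h$, let $H$ be the diagonal matrix of its entries and $A$ the design matrix of row and column indicators. Put
\[
M=H-HA(A'HA)^-A'H .
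\]
For any array $Z$, $(MZ)_{ij}$ is $h_{ij}$ times the residual from the weighted additive fit to $Z$. The matrix $M$ is symmetric, $MA=0$, and $H-M$ is positive semidefinite. Hence
\begin{equation}\label{eq:M}
\sum_iM_{ij,lk}=0,\qquad \sum_kM_{ij,lk}=0,\qquad M_{ij,ij}\leq h_{ij}.
\end{equation}

\begin{lemma}\label{lem:sign}
If $\kappa\leq2$, then $M_{ij,lk}\geq0$ whenever $i\neq l$ and $j\neq k$.
\end{lemma}

\noindent\textit{Proof.} Rescale so that $h_{++}=1$, and put $\mu_i=h_{i+}$ and $\nu_j=h_{+j}$. Then $h_{ij}=\mu_i\nu_je_{ij}$ and
\begin{equation}\label{eq:margins}
\sum_j\nu_je_{ij}=1,\qquad \sum_i\mu_ie_{ij}=1 .
\end{equation}
Fix $(l,k)$. Let $\alpha_i+\beta_j$ be the additive fit to the array that equals $1/h_{lk}$ at $(l,k)$ and 0 elsewhere. Its normal equations are
\[
\mu_i\alpha_i+\sum_jh_{ij}\beta_j=1_{\{i=l\}},\qquad \nu_j\beta_j+\sum_ih_{ij}\alpha_i=1_{\{j=k\}} .
\]
Put $u_i=1_{\{i=l\}}/\mu_l-\alpha_i$ and $v_j=1_{\{j=k\}}/\nu_k-\beta_j$. The equations become, for all $i$ and $j$,
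\begin{equation}\label{eq:uv}
u_i+\sum_j\nu_je_{ij}v_j=e_{ik},\qquad v_j+\sum_i\mu_ie_{ij}u_i=e_{lj}.
\end{equation}
By the definition of $M$,
\begin{align}
M_{ij,lk}&=h_{ij}h_{lk}(u_i+v_j)\qquad(i\neq l,\ j\neq k),\label{eq:Moff}\\
M_{lk,lk}&=h_{lk}-h_{lk}^2\,(1/\mu_l+1/\nu_k-u_l-v_k).\label{eq:Mdiag}
\end{align}
So far we have not used $\kappa\leq2$. It remains to show that $\min u+\min v\geq0$.

Suppose not. Adding a constant to $u$ and subtracting it from $v$ preserves equation~\ref{eq:uv}, so we may assume $\min u=\min v=-t$ with $t>0$. The vectors $u^+=u+t$ and $v^+=v+t$ are nonnegative, and each has a zero entry. They satisfy equation~\ref{eq:uv} with $2t$ added to both right-hand sides. Write $\bar u=\sum_i\mu_iu_i^+$ and $\bar v=\sum_j\nu_jv_j^+$. Averaging the first equation with weights $\mu_i$ gives
\begin{equation}\label{eq:sum}
\bar u+\bar v=1+2t .
\end{equation}
Choose $i$ with $u_i^+=0$, and let $E=\max_je_{ij}$. Since $\kappa\leq2$, we have $E\leq2e_{ik}$. We also have $E<2$: by equation~\ref{eq:margins}, either the row is identically 1, or its minimum is below 1. The first equation now gives $e_{ik}+2t\leq E\bar v$, and therefore
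\[
\bar v\geq\frac{e_{ik}}{E}+\frac{2t}{E}>\frac12+t .
\]
The same argument for a column with $v_j^+=0$ gives $\bar u>1/2+t$. This contradicts equation~\ref{eq:sum}. $\square$

\subsection{Reduction to fixed effects models}

For $S\subseteq\{1,\dots,I\}$, let $r^S$ and $N_j^S$ be the values of $r$ and $N_j$ when $c_i=\infty$ for $i\in S$ and $c_i=0$ otherwise.

\begin{lemma}\label{lem:mix}
In a complete design, $r$ is a convex combination of the arrays $r^S$. If all $c_i>0$, the coefficient of $S=\{1,\dots,I\}$ can be taken to be positive.
\end{lemma}

\noindent\textit{Proof.} Fix $i$ with $0<c_i<\infty$. Let $F_0$ be the objective with $c_i$ replaced by 0, considered on the subspace where $a_l=0$ whenever $c_l=\infty$. Let $z^0=(a^0,b^0)$ minimize $F_0$, and let $z^1$ minimize $F_0$ subject to $a_i=0$. We claim that the residual for $c_i$ is $(1-t)$ times that of $z^0$ plus $t$ times that of $z^1$, for some $t\in(0,1]$.

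If $a_i^0=0$, then $z^0$ solves all three problems and any $t$ will do. Otherwise, $\nabla F_0(z^1)=-2\lambda a_i^0g$ for some $\lambda$, where $g$ is the unit vector in the coordinate $a_i$. By convexity,
\[
2\lambda(a_i^0)^2=\langle\nabla F_0(z^1)-\nabla F_0(z^0),\,z^1-z^0\rangle\geq0 ,
\]
so $\lambda\geq0$. The gradient of $F_0+c_ia_i^2$ at $(1-t)z^0+tz^1$ is $2a_i^0\{c_i(1-t)-\lambda t\}g$. It vanishes at $t=c_i/(c_i+\lambda)\in(0,1]$, which proves the claim. Applying the claim to each coordinate in turn proves the lemma. $\square$

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Fix $j$ and $S$. We show that $N_j^S\geq0$.

First let $S$ be nonempty. Pool its clusters into one row $*$, with
\[
h_{*k}=\sum_{i\in S}h_{ik},\qquad X_{*k}=\sum_{i\in S}h_{ik}X_{ik}\big/h_{*k}\in[0,1].
\]
The relative sizes of the new row are the averages $e_{*k}=\sum_{i\in S}h_{i+}e_{ik}/h_{*+}$, and all other relative sizes are unchanged. So the pooled array also has $\kappa\leq2$. Let $M$ be its matrix.

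Up to an additive constant, $F$ is the weighted least squares objective of the pooled array, with the normalization $a_*=0$. Put $p=X_{*j}$. The clusters in $S$ contribute $h_{*j}p(1-b_j)=h_{*j}p(1-p)+h_{*j}p(p-b_j)$ to $N_j^S$. With sums now taken over the pooled array, it follows that
\[
N_j^S=h_{*j}\,p(1-p)+\sum_{i}\sum_{l,k}X_{ij}M_{ij,lk}X_{lk}.
\]
By equation~\ref{eq:M}, we may subtract $X_{lj}$ from $X_{lk}$ and then from $X_{ij}$ without changing the sum. Thus
\begin{equation}\label{eq:key}
N_j^S=h_{*j}\,p(1-p)+\sum_l\sum_{i\neq l}\sum_{k\neq j}M_{ij,lk}\,(X_{ij}-X_{lj})(X_{lk}-X_{lj}).
\end{equation}
Every entry of $M$ in this sum is nonnegative by Lemma~\ref{lem:sign}.

For $l\neq*$, we have $X_{lj}\in\{0,1\}$. The two differences then have the same sign, so these terms are nonnegative. For $l=*$, both differences lie in $[-p,1-p]$, so their product is at least $-p(1-p)$. Moreover, equation~\ref{eq:M} gives
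\[
\sum_{i\neq*}\sum_{k\neq j}M_{ij,*k}=M_{*j,*j}\leq h_{*j}.
\]
The terms with $l=*$ therefore total at least $-h_{*j}p(1-p)$, and $N_j^S\geq0$.

If $S$ is empty, equation~\ref{eq:key} holds with no row $*$ and no first term, so again $N_j^S\geq0$. This proves the statement for fixed cluster effects.

If $S$ contains all clusters, then $N_j^S=h_{+j}p(1-p)$, which is positive in an overlap period. Since $N_j$ is linear in $r$, Lemma~\ref{lem:mix} gives $N_j>0$ whenever all $c_i>0$. $\square$

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:sharp}

Choose a rational $x\in(1/3,1)$ with $(1+x)/(1-x)\leq\kappa_0$. Take one cluster from each of the sequences $1$, $2$ and $Q$, and label them $1,2,3$. Since $J\geq5$, their treatment pattern in periods $2,3,4$ is the one in Table~\ref{tab:example}. Set
\begin{align*}
(\mu_1,\mu_2,\mu_3)&=(\tfrac12,\tfrac14,\tfrac14), & (s_1,s_2,s_3)&=(-1,1,1),\\
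(\nu_2,\nu_3,\nu_4)&=(\tfrac14,\tfrac14,\tfrac12), & (t_2,t_3,t_4)&=(-1,-1,1).
\end{align*}
For all other clusters and periods, set $\mu_i=\nu_j=1/n$ and $s_i=t_j=0$. Let
\[
K_{ij}=L_n\,\mu_i\nu_j(1+xs_it_j),
\]
where $L_n\to\infty$ is chosen to make these integers. Because $\sum_i\mu_is_i=\sum_j\nu_jt_j=0$, the relative sizes are exactly $e_{ij}=1+xs_it_j$. Hence $\kappa=(1+x)/(1-x)\leq\kappa_0$.

Multiply $h$ and $c$ by $\sigma_e^2/L_n$ and let $n\to\infty$. The limit is the $3\times3$ array $h_{ij}=\mu_i\nu_je_{ij}$, with $c=0$. On this array, $X$ is a row effect minus the indicator of cell $(2,2)$. Therefore $D=M_{22,22}$, and $N_3=-(MX)_{33}=M_{33,22}$.

For $(l,k)=(2,2)$, substitution shows that equation~\ref{eq:uv} is solved by
\[
u_i=\tfrac12-ys_i,\qquad v_j=\tfrac12+yt_j,\qquad y=\frac{x}{1-x}.
\]
The solution is unique up to the shift noted above. So $u_3+v_3=u_2+v_2=(1-3x)/(1-x)$. Also $h_{22}=h_{33}=(1-x)/16$ and $1/\mu_2+1/\nu_2=8$. Equations~\ref{eq:Moff} and~\ref{eq:Mdiag} give $D>0$ and
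\[
w_3=\frac{1-3x}{16-8(1-x)+(1-3x)}=\frac{1-3x}{9+5x}<0 .
\]
By Lemma~\ref{lem:cont}, $w_3<0$ in the original trial for all large $n$. $\square$

\subsection{Proof of Corollary~\ref{cor:main}}

Under (i), all $e_{ij}=1$. Under (ii), $\kappa\leq(4/3)/(2/3)=2$. The examples in Appendix~\ref{app:sharp} have $\max|e_{ij}-1|=x$ with $x$ arbitrarily close to $1/3$, which shows optimality.

Under (iii), $h_{ij}/h_{ik}\leq\sqrt2$ for all $i,j,k$. Therefore $e_{ij}/e_{ik}=(h_{ij}/h_{ik})(h_{+k}/h_{+j})\leq2$. Also $h_{ij}/h_{i+}$ lies between $1/(\sqrt2J)$ and $\sqrt2/J$, so $e_{ij}/e_{lj}\leq2$. $\square$

\section{Appendix: Proof of Theorem~\ref{thm:worst}}\label{app:worst}

We use the known description of two-way contrasts by flows and cycles in a bipartite graph; see, for example, \cite{CXY,Halk}.

\subsection{Proof of part (a)}

Form a graph whose vertices are the clusters, the periods, and an extra vertex $0$. Its edges are the observed cells and the pairs $(i,0)$, all oriented away from the cluster. Put $X_{i0}=b_0=0$ and $r_{i0}=-a_i$. Define a flow by $f_{ij}=h_{ij}r_{ij}$ on observed cells and $f_{i0}=-\sum_{j\geq1}f_{ij}$. By equation~\ref{eq:normal}, this flow is conserved at every vertex, and $f\,r\geq0$ on every edge.

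By repeatedly following the flow until a vertex repeats and subtracting the resulting cycle, we can write $f=\sum_Ct_C\chi_C$. Here $t_C>0$, each $C$ is a simple cycle, and its signed incidence vector $\chi_C$ agrees in sign with $f$ on the edges of $C$. Define
\[
X_j(C)=\sum_i\chi_C(i,j)X_{ij},\qquad X(C)=\sum_jX_j(C).
\]
A simple cycle passes through period $j$ at most once, so $X_j(C)\in\{-1,0,1\}$. The terms $a_i+b_j$ cancel around a cycle, so $X(C)=\sum_{(i,j)\in C}|r_{ij}|$. This is positive because $C$ contains an observed cell with nonzero flow. As $X(C)$ is an integer, $X(C)\geq1$. Consequently,
\begin{equation}\label{eq:cycles}
w_j=\frac{\sum_Ct_CX_j(C)}{\sum_Ct_CX(C)}\in[-1,1].
\end{equation}
If exactly $k$ weights are negative, their absolute sum is at most $k$. It is also at most $m-k-1$, since the weights sum to 1. Finally, $\min(k,m-k-1)\leq\lfloor(m-1)/2\rfloor$. $\square$

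\subsection{Proof of part (b)}

By part (a), it suffices to approach every vertex of $\mathcal P$. At a vertex, all coordinates but at most one equal $\pm1$. The remaining coordinate is an integer, because the sum is 1. So a vertex has $k+1$ entries equal to $1$, $k$ entries equal to $-1$, and all others zero, with $k+1\leq\lfloor(J-1)/2\rfloor$.

List the periods with nonzero entries as $j_1,\dots,j_{2k+1}$, with signs $+,-,\dots,+$. Choose distinct clusters $i_0,\dots,i_{2k+1}$, alternately from sequence 1 and sequence $Q$. Let $C$ be the cycle
\[
\text{period }1,\ i_0,\ j_1,\ i_1,\ j_2,\ \dots,\ j_{2k+1},\ i_{2k+1},\ \text{period }1 .
\]
In overlap periods, sequence 1 is always treated and sequence $Q$ never is. Hence $X_{j_t}(C)=(-1)^{t-1}$ and $X(C)=1$.

Give the cells of $C$ size $L$ and all other cells size 1. After rescaling, only the cells of $C$ remain as $L\to\infty$, and $c\to0$. In the limit $D>0$, since $X(C)\neq0$, and the flow is a multiple of $\chi_C$. So the limiting weights are $X_j(C)$, which is the chosen vertex. Lemma~\ref{lem:cont} completes the proof. $\square$

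\subsection{Proof of part (c)}

Let $G$ consist of the following cells:
\begin{itemize}
\item clusters $1,\dots,6$ in periods $1,2,5$;
\item cluster 7 in periods $1,2$;
\item clusters $8,9$ in periods $2,6$;
\item cluster 10 in period 5.
\end{itemize}
Give these cells size $L$. Give cells $(8,3)$ and $(10,3)$ size $\eta L$, with $\eta>0$ rational, and all other cells size 1. We let $L\to\infty$ through values that give integer sizes, and then let $\eta\to0$.

Consider an allocation for which $X$ is not additive on $G$, that is, not of the form $a_i+b_j$. Then $D>0$ in both limits. Since $G$ has no cell in period 3, Lemma~\ref{lem:cont} gives $w_3\to0$.

Now suppose that $X$ is additive on $G$. Clusters $1,\dots,6$ must have the same pattern in periods $1,2,5$. This pattern is $(0,1,1)$ in sequence 1, $(0,0,1)$ in sequences $2,3,4$, and $(0,0,0)$ in sequence 5. Each sequence has two clusters, so clusters $1,\dots,6$ fill sequences $2,3,4$. Next, $X_{7,2}-X_{7,1}=0$, which puts cluster 7 in sequence 5. Clusters 8 and 9 must have the same value of $X_{i6}-X_{i2}$, which puts both in sequence 1. Cluster 10 is then in sequence 5.

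For such an allocation $X$ is indeed additive on $G$, with $a_8=a_9=1$, $a_{10}=-1$, $b_5=1$, and all other effects zero. On cells $(8,3)$ and $(10,3)$, this fit has residuals $0$ and $1$. The graph $G$ is connected, so the difference of these residuals is the same for every exact fit on $G$. Hence $D>0$ in the limit $L\to\infty$. The limiting flow $f$ annihilates additive arrays, so
\[
D=\sum_{i,j}f_{ij}X_{ij}=f_{10,3},\qquad N_3=f_{8,3}=-f_{10,3}.
\]
Thus $w_3\to-1$ for every $\eta$.

These allocations have probability $6!\,2!\,2!/10!=1/1260$. There are finitely many allocations, so the mean of $w_3$ tends to $-1/1260$. It is therefore negative for suitable finite sizes. $\square$

\section{Appendix: Proof of Theorem~\ref{thm:stair}}\label{app:stair}

\subsection{Proof of part (a)}

Rescale so that the observed cells have $h_{ij}=1$, and put $T=T_0+T_1$. If $c=\infty$, then $a=0$ and equation~\ref{eq:overlap} gives the result. So let $0<c<\infty$. The minimizer of $F$ is unique, so clusters in sequence $q$ share a value $a_q$. Let
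\[
d=\max_{1\leq q<Q}(a_q-a_{q+1}).
\]
For two adjacent blocks of sequences, of lengths $n$ and $n'$, the mean of $a$ on the first exceeds its mean on the second by at most $d(n+n')/2$. This is because the mean indices differ by $(n+n')/2$. In an overlap period, the treated and control sequences form adjacent blocks of total length at most $T$. By equation~\ref{eq:overlap}, it is enough to show that $d<2/T$.

Let $p_k$ be the treated fraction in period $k$, and let $\bar a_k$ be the mean of $a$ over the sequences observed then. The normal equations are
\[
b_k=p_k-\bar a_k,\qquad (T+c)a_q=T_1-\sum_{k=q}^{q+T-1}b_k .
\]
Take $q$ attaining $d$, and subtract the equations for $q$ and $q+1$:
\[
(T+c)d=b_{q+T}-b_q=p_{q+T}-p_q+\bar a_q-\bar a_{q+T}.
\]
Period $q$ contains the $n=\min(q,T)$ sequences ending at $q$, of which $\min(n,T_0)$ are in control. Period $q+T$ contains the $n'=\min(Q-q,T)$ sequences starting at $q+1$, of which $\min(n',T_1)$ are treated. These blocks are adjacent, so
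\[
\Bigl(T+c-\frac{n+n'}2\Bigr)d\leq\frac{\min(n,T_0)}{n}+\frac{\min(n',T_1)}{n'}-1 .
\]
For $1\leq n\leq T$ we have
\[
\frac{\min(n,T_0)}{n}\leq\frac{T_0}{T}+1-\frac nT .
\]
This is immediate if $n\leq T_0$. If $n>T_0$, it follows from $T_0/n-T_0/T=(T_0/n)(1-n/T)$. Adding the same inequality for $n'$ and $T_1$ gives
\[
\Bigl(T+c-\frac{n+n'}2\Bigr)d\leq\frac2T\Bigl(T-\frac{n+n'}2\Bigr).
\]
Since $c>0$ and $n+n'\leq2T$, this implies $d<2/T$. $\square$

\subsection{Proof of part (b)}

Consider a cycle $C$ in equation~\ref{eq:cycles}. A cluster of sequence $q$ is adjacent only to periods $q$ and $q+1$ and to vertex 0. If $C$ avoids vertex 0, it consists of two clusters of one sequence and their two periods. Then $X(C)=0$, so this case does not occur.

Thus $C$ passes through vertex 0 and visits consecutive periods in monotone order. If it visits only period $j$, then $X_j(C)=X(C)>0$. If it visits several periods in increasing order, each is entered from a treated cell or left through a control cell, so all $X_j(C)\geq0$. Decreasing order would give all $X_j(C)\leq0$, contradicting $X(C)>0$. Equation~\ref{eq:cycles} now gives $w_j\geq0$. $\square$

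\section{Appendix: Proof of Theorem~\ref{thm:decay}}\label{app:decay}

Let $W_i=R_i^{-1}$, $W_+=\sum_iW_i$ and $b=W_+^{-1}\sum_iW_iX_i$. As in Appendix~\ref{app:weights}, $w_j=N_j/D$ with $D>0$ and
\[
N_j=\sum_iX_{ij}\,[W_i(X_i-b)]_j .
\]
The matrix $\Lambda=\Sigma^{-1}$ is $\{\tau^2(1-\rho^2)\}^{-1}$ times the tridiagonal matrix with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and off-diagonal entries $-\rho$. We write $\mathbb I$ for the identity matrix.

\subsection{Proof of part (a)}

Put $H=\mathrm{diag}(K_j/\sigma_e^2)$. All $W_i$ equal $W=H(\mathbb I-P)$, where $P=(\Lambda+H)^{-1}H$. The matrix $\Lambda+H$ is strictly diagonally dominant with nonpositive off-diagonal entries, so its inverse is nonnegative. Thus $P\geq0$ entrywise. Since $\Lambda\one>0$, we also have $\one-P\one=(\Lambda+H)^{-1}\Lambda\one>0$.

It follows that $z_j[Wz]_j>0$ for every $z\in\{-1,0,1\}^J$ with $z_j\neq0$. Here $b$ is the mean of the $X_i$, so
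\[
N_j=\frac1I\sum_{i<l}(X_{ij}-X_{lj})\,[W(X_i-X_l)]_j ,
\]
which is positive in an overlap period. $\square$

\subsection{Proof of part (b)}

Label the periods $-n,\dots,n$. Cluster 1 has size $K'$ and starts treatment in period $-n+1$. Clusters 2 and 3 have size $K$ and start in periods $1$ and $n$. For $s>0$ write
\[
U_s=(\Sigma+s\mathbb I)^{-1}=s^{-1}\{\mathbb I-(\mathbb I+s\Lambda)^{-1}\}.
\]
Put $s=\sigma_e^2/K$, $s'=\sigma_e^2/K'$ and $t=(s+2s')/3>s$. Then $W_1=U_{s'}$ and $W_2=W_3=U_s$, and
\[
W_3W_+^{-1}W_1=(W_3^{-1}+2W_1^{-1})^{-1}=\tfrac13U_t,\qquad
W_3W_+^{-1}W_2=\tfrac12U_s-\tfrac16U_t .
\]
The second identity follows from the first and $W_+=W_1+2W_2$.

For $1\leq j<n$, only cluster 3 is in control. Since $\sum_iW_i(X_i-b)=0$, we obtain
\[
N_j=[W_3(b-X_3)]_j=\tfrac12[U_s(X_2-X_3)]_j+\tfrac16[U_t(2X_1-X_2-X_3)]_j .
\]
Take $\tau^2=1/(1-\rho^2)$ and let $\rho\to1$. Then $\Lambda$ converges to the Laplacian $\Lambda_n$ of the path $-n,\dots,n$, and the expression for $N_j$ is continuous in $\Lambda$.

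Row $j$ of $(\mathbb I+s\Lambda_n)^{-1}$ is the distribution of a continuous-time simple random walk on this path, started at $j$ and stopped at an independent exponential time with mean $s$. For fixed $j$, the probability that the walk reaches an endpoint tends to 0 as $n\to\infty$. The row therefore converges in total variation to the corresponding distribution on $\mathbb Z$, which is
\[
\frac{1-\lambda_s}{1+\lambda_s}\,\lambda_s^{|j-k|},\qquad\text{where }\lambda_s\in(0,1)\text{ solves }s(1-\lambda_s)^2=\lambda_s .
\]
Hence $[U_sX_1]_j\to0$, $[U_sX_3]_j\to0$ and $[U_sX_2]_j\to\lambda_s^j/\{s(1+\lambda_s)\}$. The same holds with $t$ in place of $s$. Altogether,
\[
\lim_{n\to\infty}\lim_{\rho\to1}N_j=\frac{\lambda_s^j}{2s(1+\lambda_s)}-\frac{\lambda_t^j}{6t(1+\lambda_t)} .
\]
Since $t>s$, we have $\lambda_t>\lambda_s$, and the right-hand side is negative for large $j$. Choosing such a $j$, then a large $n$, and then $\rho$ close to 1 gives $w_j<0$. $\square$

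\end{document}
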